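\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Growth of Erd\H{o}s--Szekeres products with polynomial exponents and applications to partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Erd\H{o}s--Szekeres products, circle method, polynomial values, partitions, sign changes}

\begin{document}

\begin{abstract}
We prove that $\max_{|z|=1}\prod_{k\le n}|1-z^{f(k)}|$ grows exponentially for every integer polynomial $f$ of degree at least two that is positive on $\N$, and we give a formula for the rate. Bell, Borwein and Richmond had obtained exponential growth for monomials and quadratics. We also allow $k$ to run through an arbitrary set $A\subset\{1,\dots,N\}$ of density $\delta$. The logarithm of the maximum is then at least $|A|(\log(1/\delta))^{-2-o(1)}$ as $\delta\to0$, and the exponent $2$ is optimal exactly when $f$ has a root modulo every integer. As an application, we find the order of the oscillations in the difference between the numbers of partitions into an even and an odd number of distinct polynomial values.
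\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $a_1,\dots,a_n$ be positive integers. The coefficient of $z^m$ in $\prod_j(1-z^{a_j})$ counts the subsums of $a_1,\dots,a_n$ that equal $m$, each with a sign given by the parity of its length. These signs can produce cancellation. For instance, the term $z^3$ is absent from
$$
(1-z)(1-z^2)(1-z^3)=1-z-z^2+z^4+z^5-z^6 .
$$
Erd\H{o}s and Szekeres \cite{ES} began the study of the size of such products, as measured by
$$
M(a_1,\dots,a_n):=\max_{|z|=1}\prod_{j=1}^n\left|1-z^{a_j}\right| .
$$
The trivial upper bound is $2^n$. They showed that suitable exponents give $M=e^{o(n)}$, and Belov and Konyagin \cite{BK} later reached $\log M\ll(\log n)^4$.

Regular sequences of exponents behave differently. It was already observed in \cite{ES} that $M(1,\dots,n)^{1/n}$ has a limit between $1$ and $2$. Sudler \cite{Sudler} and Wright \cite{Wright} determined this limit, which is about $1.22$. In 1998, Bell, Borwein and Richmond \cite{BBR} turned to polynomial exponents and proved exponential growth in two cases, namely when $a_j=j^d$ and when $a_j$ is a quadratic in $j$. A further class of polynomials is covered by Borwein's bound \cite{Borwein}
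\begin{equation}\label{E:Borwein}
M(a_1,\dots,a_n)\ge p^{n/(p-1)},
\end{equation}
which holds when no $a_j$ is divisible by the prime $p$. To our knowledge, the case of a general polynomial has remained open.

\begin{example}
The tetrahedral numbers $\frac16k(k+1)(k+2)$ are given by a cubic that is not a monomial, and every prime divides some of them. None of the results above applies to the product $(1-z)(1-z^4)(1-z^{10})(1-z^{20})\cdots$.
\end{example}

From now on, $f\in\Z[x]$ has degree $d\ge2$ and leading coefficient $b$, and $f(k)>0$ for all $k\ge1$.\footnote{Integer-valued polynomials are included by clearing denominators, since $M$ does not change when all exponents are multiplied by the same positive integer.} For a finite set $A\subset\N$ we put
$$
M_f(A):=\max_{|z|=1}\prod_{k\in A}\left|1-z^{f(k)}\right|,
$$
and we write $[N]:=\{1,\dots,N\}$. Our first theorem settles the general case.

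\begin{theorem}\label{ThmA}
The limit $\lim_{n\to\infty}M_f([n])^{1/n}$ exists and is greater than $1$.
\end{theorem}

Theorem \ref{T:rate} gives a formula for this limit.

One may ask next how many factors can be deleted before exponential growth is lost. For $a_j=j$, Bourgain and Chang \cite{BC} proved that it survives on subsets of $[N]$ whose density is close enough to $1$. Refining a construction of Kolountzakis \cite{Kol}, they also found subsets with $n\approx N/2$ elements and $\log M\ll\sqrt{n\log n}\,\log\log n$. No such sets exist in higher degree.

\begin{theorem}\label{ThmB}
Let $A\subset[N]$ be nonempty and put $\Lambda:=3+\log(N/|A|)$. Then
$$
\log M_f(A)\gg_f\frac{|A|}{\Lambda^2(\log\Lambda)^4}.
$$
\end{theorem}

Thus every set of positive density gives exponential growth. Recall that $f$ is called \emph{intersective} if it has a root modulo every positive integer. Theorem \ref{T:main} shows that for every intersective $f$ the bound above is best possible up to a power of $\log\Lambda$, and that for all other $f$ the denominator can be dropped.

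Both bounds come from the behavior of the product near roots of unity. For a positive proportion of primes $p$, the values $\pm f(k)$ omit a positive proportion of the residues modulo $p$. We use this to weight the $p$-th roots of unity so that \emph{every} factor with $p\nmid f(k)$ has logarithm at least $p^{-1/2-o(1)}$ on average. The factors with $p\mid f(k)$ vanish at these points, so we move slightly away from them. This costs roughly $\Lambda^2/p$ per factor, and the gain prevails once $p$ is a little larger than $\Lambda^4$. For the upper bound we construct a set on which the vanishing factors offset the gain on all major arcs at once.

Several of our ingredients have predecessors. The Galois-theoretic study of value sets goes back to Birch and Swinnerton-Dyer \cite{BSD}. M\"obius inversion was used in \cite{BC} to pass from $\log|1-z|$ to $\mathrm{Re}(z)$. Averaging over progressions with geometrically weighted moduli and varying lengths is a device of Slijep\v{c}evi\'c \cite{Sl} for constructing nonnegative cosine polynomials; see also \cite{NS,FL}. We smooth the logarithm as Odlyzko does in \cite{Odlyzko}, and we pass from weights to sets by random selection as in \cite{Kol,BC}.

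\begin{remark}
Since Atkinson \cite{Atkinson}, upper bounds for $M$ have usually been deduced from lower bounds for $\sum_j\cos(2\pi a_j\theta)$. A theorem of Ruzsa, reported in \cite[Section 2]{Sl}, implies that
$$
\min_\theta\sum_{k\in A}\cos(2\pi k^2\theta)\le-\frac{c|A|}{\log N}\qquad\text{for all }A\subset[N].
$$
For the squares, that deduction can therefore save at most one power of $\log N$. The second power in Theorem \ref{T:main} comes from the singularity of the logarithm.
\end{remark}

Section 2 contains the quoted tools and two lemmas about residues modulo a prime. In Section 3 we state the full result, Theorem \ref{T:main}, and treat the growth rate, prime arguments and partitions. Section 4 reduces Theorem \ref{T:main} to three lemmas, which are proved in Section 5.

\section{Preliminaries}

Unless stated otherwise, implied constants and the positive constants $c,C$ depend only on $f$. The values of $c$ and $C$ may change from line to line, and ``large'' means large in terms of $f$. The letter $p$ always denotes a prime. We write $e(x):=e^{2\pi ix}$, we let $\|x\|$ be the distance from $x$ to $\Z$, and we set
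$$
\ell(x):=\log|1-e(x)|=\log|2\sin(\pi x)|.
$$
Thus $\log M_f(A)=\max_\theta\sum_{k\in A}\ell(\theta f(k))$. The function $\ell$ is upper semicontinuous and has mean $0$, and
\begin{equation}\label{E:ell}
\ell(x)=-\sum_{m\ge1}\frac{\cos(2\pi mx)}m\quad(x\notin\Z),
\qquad\qquad
\sum_{\substack{a\bmod p^i\\ p\nmid a}}\ell\left(\frac a{p^i}\right)=\log p\quad(i\ge1).
\end{equation}

\subsection{Exponential sums}
We use Weyl's inequality in the following form.

\begin{lemma}[see \cite{GT}, Lemma 4.4]\label{L:Weyl}
There is a constant $C_1=C_1(d)$ with the following property. Let $0<\eta<\frac12$ and $Y\in\N$, and let $G(y)=\alpha y^d+\cdots$ be a real polynomial with $|\sum_{y=1}^Ye(G(y))|\ge\eta Y$. Then $\|q\alpha\|\le\eta^{-C_1}Y^{-d}$ for some integer $1\le q\le\eta^{-C_1}$.
\end{lemma}

For complete sums we rely on the bounds of Hua and Weil.

\begin{lemma}\label{L:complete}
Let $j\ge1$.\\
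\textup{(1)} If $G\in\Z_p[y]$ has degree at most $d$ and one of its nonconstant coefficients is a unit, then
$$
p^{-j}\sum_{y\bmod p^j}e\left(G(y)/p^j\right)\ll p^{-j/d}.
$$
\textup{(2)} If $p\nmid a$, then $p^{-j}\sum_{y\bmod p^j}e(af(y)/p^j)\ll p^{-1/2}$.
\end{lemma}

\begin{proof}
For (1), see \cite[Chapter I]{Hua}. In (2) we may assume that $p>db$. The case $j=1$ is Weil's bound \cite{Weil}. For $j\ge2$, shifting $y$ by multiples of $p^{j-1}$ shows that only those $y$ with $p\mid f'(y)$ contribute. This gives the bound $(d-1)/p$.
\end{proof}

\subsection{Polynomial values modulo a prime}
We need two consequences of the Riemann hypothesis for curves.

\begin{theorem}[special case of \cite{Bombieri}, Theorem 6]\label{T:Bombieri}
Let $X$ be an affine curve over $\F_p$, possibly reducible, of degree at most $B<p$. If the linear form $t$ is nonconstant on each absolutely irreducible component of $X$, then $\sum_{x\in X(\F_p)}e(t(x)/p)\ll_B\sqrt p$.
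\end{theorem}

\begin{theorem}[Chebotarev's theorem, see \cite{FJ}, Proposition 6.4.8]\label{T:Chebotarev}
Let $\Omega/\F_p(t)$ be a finite Galois extension with group $G$ and constant field $\F_p$, and let $\mathcal C$ be a conjugacy class of $G$. The number of $t_0\in\F_p$ that are unramified with Frobenius class $\mathcal C$ is $|\mathcal C|p/|G|+O(\sqrt p)$. The implied constant depends only on $|G|$ and the genus of $\Omega$.
\end{theorem}

The next lemma is the reason why degree $d\ge2$ differs from degree $1$.

\begin{lemma}\label{L:valueset}
For every large prime $p\equiv1\pmod{2d}$ there are real numbers $g(a)\ll p^{-1/2}$, indexed by $a\in\F_p^\times$, such that
$$
\sum_{a\in\F_p^\times}g(a)\cos\left(\frac{2\pi af(k)}p\right)\ge c\qquad\text{for all }k\in\Z.
$$
\end{lemma}

\begin{proof}
Let $R:=\{\pm f(x):x\in\F_p\}$ and $g(a):=\frac1p\sum_{t\in R}e(-at/p)$. These numbers are real because $R=-R$. By Fourier inversion, the sum in the lemma equals $1-|R|/p$. So we must show that $g(a)\ll p^{-1/2}$ for $a\ne0$ and that $|R|\le(1-c)p$. Both claims are invariant under dilation of $R$, so we may assume that $f$ is monic modulo $p$.

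Let $\nu(t)\in\{0,\dots,2d\}$ be the number of $x\in\F_p$ with $f(x)^2=t^2$. The indicator function of $R$ is $1-\prod_{j=1}^{2d}(1-\nu/j)$, which is a fixed linear combination of $\nu,\dots,\nu^{2d}$. Now $\sum_t\nu(t)^je(-at/p)$ is a sum over the points of the curve
$$
f(x_1)^2=\dots=f(x_j)^2=t^2 .
$$
This curve has degree at most $(2d)^j$. It is cut out by $j$ equations in $j+1$ variables and is finite over the $t$-line. Hence each component has dimension one, and $t$ is nonconstant on it. Theorem \ref{T:Bombieri} gives the first claim.

For the second claim, let $\Omega$ be the splitting field of $f(x)^2-t^2$ over $\F_p(t)$. Its Galois group $G$ is a subgroup of $S_d\times S_d$. The extension is tame and has at most $2d-1$ branch points, so the genus of $\Omega$ is bounded by the Riemann--Hurwitz formula. Since $p\nmid d$, there is a Laurent series $\xi(s)=s+\xi_0+\xi_1s^{-1}+\cdots$ over $\F_p$ with $f(\xi(s))=s^d$. Put $t=s^d$. The roots of $f(x)^2-t^2$ are then the $2d$ distinct series $\xi(\zeta s)$ with $\zeta^{2d}=1$, and all these $\zeta$ lie in $\F_p$. Thus $\Omega$ embeds in $\F_p((s^{-1}))$, and its constant field is $\F_p$.

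Let $\zeta_0\in\F_p^\times$ have order $d$. The substitution $s\mapsto\zeta_0s$ fixes $t$, so it defines an element of $G$. This element fixes no root, because $d\ge2$. By Theorem \ref{T:Chebotarev}, its class is the Frobenius class of at least $p/d!^2-O(\sqrt p)$ points $t_0\in\F_p$. Discard the $O(1)$ points for which $f(x)^2-t_0^2$ has a repeated root. For the remaining points this polynomial has no root in $\F_p$, which means that $t_0\notin R$.
\end{proof}

\subsection{Recovering the cosine from the logarithm}
The following statement combines the classical zero-free region for Dirichlet $L$-functions with Page's theorem.

\begin{theorem}[see \cite{MV}, Sections 11.1 and 11.2]\label{T:Page}
There are absolute constants $0<c_0<1$ and $C_0$ such that, for large $P$, all primes $p\in(P,2P]$ with at most one exception satisfy
\begin{equation}\label{E:good}
|L(s,\chi)|^{-1}\le C_0\log p\qquad\text{for all nonprincipal $\chi$ modulo $p$ and }|s-1|\le\frac{c_0}{\log p}.
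\end{equation}
\end{theorem}

We call $p$ \emph{good} if it is large, satisfies \eqref{E:good}, and is congruent to $1$ modulo $2d$. For large $P$, the interval $(P,2P]$ contains $\gg P/\log P$ good primes.

\begin{lemma}\label{L:inverse}
For every good prime $p$ there is a function $\lambda:\F_p^\times\to\R$ with $\sum_m\lambda(m)=0$ and $\sum_m|\lambda(m)|\ll(\log p)^2$ such that
\begin{equation}\label{E:inverse}
\sum_{m\in\F_p^\times}\lambda(m)\,\ell\left(\frac{mr}p\right)=-\cos\left(\frac{2\pi r}p\right)-\frac1{p-1}\qquad\text{for all }r\in\F_p^\times.
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
\lambda_s(m):=\frac1{p-1}\sum_{\chi\ne\chi_0}\frac{\overline\chi(m)}{L(s,\chi)},\qquad\lambda:=\lambda_1 .
$$
Then $\lambda$ is real, its sum is $0$, and $\sum_m\lambda(m)\chi(m)=1/L(1,\chi)$ for $\chi\ne\chi_0$. For such $\chi$, \eqref{E:ell} gives
$$
\sum_r\overline\chi(r)\,\ell\left(\frac{mr}p\right)=-\chi(m)L(1,\chi)\sum_r\overline\chi(r)\cos\left(\frac{2\pi r}p\right).
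$$
So the two sides of \eqref{E:inverse} have the same inner product with each nonprincipal character. Both sides also sum to $0$ over $r$, and \eqref{E:inverse} follows.

To bound $\lambda$, put $\eta:=c_0/(3\log p)$ and expand $\lambda_s$ in its Taylor series at $s=1+\eta$. This gives
$$
\sum_m|\lambda(m)|\le\sum_{j\ge0}t_j,\qquad t_j:=\frac{\eta^j}{j!}\sum_m\left|\partial_s^j\lambda_s(m)\big|_{s=1+\eta}\right|.
$$
Cauchy's estimate on the circle of radius $2\eta$, together with \eqref{E:good}, yields $t_j\ll2^{-j}p\log p$. On the other hand, for $\mathrm{Re}(s)>1$ we have
$$
\lambda_s(m)=\sum_{p\nmid n}\frac{\mu(n)}{n^s}\left(1_{n\equiv m\bmod p}-\frac1{p-1}\right).
$$
Hence $t_j\le2\eta^j|\zeta^{(j)}(1+\eta)|/j!=2/\eta+O(1)$ uniformly in $j$, because $\zeta(s)-1/(s-1)$ is entire. We use this bound for $j\le2\log p$ and the first bound for larger $j$.
\end{proof}

\section{Main results and applications}

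\subsection{Arbitrary sets of polynomial values}
For $1\le n\le N$ define
$$
m_f(n,N):=\min_{\substack{A\subset[N]\\|A|=n}}\frac{\log M_f(A)}n,\qquad\Lambda:=3+\log\frac Nn .
$$
The following theorem contains Theorem \ref{ThmB}. Its proof occupies Sections 4 and 5.

\begin{theorem}\label{T:main}
\textup{(1)} For all $1\le n\le N$, we have
$$
m_f(n,N)\gg\frac1{\Lambda^2(\log\Lambda)^4}.
$$
\textup{(2)} If $f$ is intersective and $n\ge(\log N)^8$, then
$$
m_f(n,N)\ll\frac{(\log\Lambda)^3}{\Lambda^2}.
$$
\textup{(3)} If $f$ is not intersective, then $m_f(n,N)\asymp1$ for all $1\le n\le N$.
\end{theorem}

\begin{remark}
We do not determine the correct power of $\log\Lambda$ in the intersective case.
\end{remark}

\subsection{Applications to growth rates and partitions}
For integers $a$ and $q\ge1$ and for $\beta\in\R$, set
$$
\Phi\left(\frac aq,\beta\right):=\frac1q\sum_{r=1}^q\int_0^1\ell\left(\frac{af(r)}q+\beta x^d\right)dx\in[-\infty,\log2].
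$$
The next result is a more precise form of Theorem \ref{ThmA}.

\begin{theorem}\label{T:rate}
The function $\Phi$ attains a maximum $\kappa(f)$, and
$$
\lim_{n\to\infty}\frac{\log M_f([n])}n=\kappa(f)>0 .
$$
Moreover, $\kappa(f)=\log2$ if and only if all values $f(k)$, $k\ge1$, have the same $2$-adic valuation.
\end{theorem}

\begin{proof}
We first show that the lower limit is at least $\Phi(a/q,\beta)$. Suppose that $\beta\ne0$, let $0<\varepsilon<|\beta|$, and put
$$
J(y,t):=\frac1{2\varepsilon}\int_{\beta-\varepsilon}^{\beta+\varepsilon}\ell(y+\xi t)\,d\xi .
$$
Averaging over the points $\theta=a/q+\xi/(bn^d)$ with $|\xi-\beta|\le\varepsilon$ gives
$$
\frac{\log M_f([n])}n\ge\frac1n\sum_{k\le n}J\left(\frac{af(k)}q,\frac{f(k)}{bn^d}\right).
$$
For $t>0$, the function $J(y,t)$ is continuous and is $O_\varepsilon(1+|\log t|)$. Since $f(k)\asymp k^d$, the terms with $k\le\eta n$ contribute $O_\varepsilon(\eta\log(1/\eta))$ for small $\eta$. In each residue class modulo $q$, the remaining terms form a Riemann sum up to $o(1)$. The right-hand side therefore tends to $\frac1{2\varepsilon}\int_{\beta-\varepsilon}^{\beta+\varepsilon}\Phi(a/q,\xi)\,d\xi$. The substitution $t=|\xi|x^d$ shows that $\Phi(a/q,\xi)$ is continuous for $\xi\ne0$, so we may let $\varepsilon\to0$. The case $\beta=0$ follows, because $\Phi(a/q,0)$ is either $-\infty$ or the limit of $\Phi(a/q,\beta)$ as $\beta\to0$.

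Next let $\kappa$ be the upper limit. It is positive by Theorem \ref{T:main} (1). Choose $\theta_n\in[0,1)$ at which $M_f([n])$ is attained, and let $\nu_n$ be the empirical measure of the points $\theta_nf(k)\in\R/\Z$, $k\le n$. Pass to a subsequence along which the upper limit is a limit and $\nu_n$ converges weakly to some $\nu$. Upper semicontinuity gives $\int\ell\,d\nu\ge\kappa>0$. So $\nu$ is not Lebesgue measure, and $\int e(mx)\,d\nu(x)\ne0$ for some $m\ge1$.

By Lemma \ref{L:Weyl}, we can write $\theta_n=a_n/q_n+\beta_n/(bn^d)$ with $a_n$, $q_n$ and $\beta_n$ bounded. Along a further subsequence, $a_n/q_n=a/q$ and $\beta_n\to\beta$. Then $\nu$ is the distribution of $af(r)/q+\beta x^d$, where $r\bmod q$ and $x\in[0,1]$ are independent and uniform. Hence $\kappa\le\Phi(a/q,\beta)$. Together with the first step, this proves the first assertion.

Finally, $\Phi(a/q,\beta)=\log2$ forces $\beta=0$ and $af(k)/q\equiv\frac12\pmod1$ for all $k$. The $2$-adic valuation of $f(k)$ is then constant. Conversely, if this valuation always equals $i$, then every factor equals $2$ at $z=e(2^{-i-1})$.
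\end{proof}

The primes have density zero, but they are distributed well enough in residue classes that nothing is lost.

\begin{theorem}\label{T:primes}
Let $\delta>0$, and let $A$ be a set of at least $\delta\pi(N)$ primes up to $N$. Then $\log M_f(A)\gg_\delta|A|$, provided that $N$ is large in terms of $f$ and $\delta$.
\end{theorem}

\begin{proof}
Fix a good prime $p$. The condition $p\mid f(k)$ confines $k$ to at most $d$ residue classes. The prime number theorem for progressions and partial summation give, as $N\to\infty$,
$$
\sum_{\substack{k\le N\text{ prime}\\p\mid f(k)}}\log\frac{pN}k\le\left(\frac{d(1+\log p)}{p-1}+o(1)\right)\pi(N).
$$
The claim follows from Lemma \ref{L:oneprime} below, once $p$ is chosen large in terms of $\delta$.
\end{proof}

We now turn to partitions. For $A\subset\N$ write
$$
\prod_{k\in A}\left(1-z^{f(k)}\right)=\sum_{m\ge0}\Delta_A(m)z^m .
$$
Consider the representations of $m$ as a sum of values $f(k)$ at distinct $k\in A$. Then $\Delta_A(m)$ is the number of those with an even number of parts minus the number of those with an odd number of parts. For $f(x)=x$ and $A=\N$, Euler's pentagonal number theorem would give $|\Delta_A(m)|\le1$. In degree $d\ge2$ the situation is quite different.

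\begin{theorem}\label{T:partitions}
Let $A\subset\N$ have positive upper density. There is a constant $c_A>0$ such that each of the inequalities
$$
\Delta_A(m)>\exp\left(c_Am^{\frac1{d+1}}\right),\qquad\Delta_A(m)<-\exp\left(c_Am^{\frac1{d+1}}\right)
$$
holds for infinitely many $m$. On the other hand, $|\Delta_A(m)|\le\exp(Cm^{1/(d+1)})$ for all $m$.
\end{theorem}

\begin{proof}
For $|z|<1$ put $U(z):=\sum_{k\in A}\log|1-z^{f(k)}|$ and $S(z):=\sum_{k\in A}\mathrm{Re}(z^{f(k)})$. M\"obius inversion gives
\begin{equation}\label{E:Moebius}
S(z)=-\sum_{m\ge1}\frac{\mu(m)}mU(z^m).
\end{equation}
The function $\psi(y):=-\log(1-e^{-y})$ is decreasing, and $f(k)\ge ck^d$. So for all $t>0$ and $|z|=e^{-t}$,
\begin{equation}\label{E:Utrivial}
|U(z)|\le\sum_{k\ge1}\psi(tf(k))\le\int_0^\infty\psi(ctx^d)\,dx\ll t^{-1/d}.
\end{equation}
Cauchy's estimate with $t=m^{-d/(d+1)}$ now proves the last assertion.

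We claim that
\begin{equation}\label{E:Ularge}
\limsup_{t\to0}\ t^{1/d}\max_{|z|=e^{-t}}U(z)>0 .
\end{equation}
Suppose not. Fix a large prime $p\equiv1\pmod{2d}$ and write $z_a:=e^{-t}e(a/p)$. Since $f$ has at most $d$ roots modulo $p$,
$$
-\frac1p\sum_{a\bmod p}U(z_a)=\frac1p\sum_{\substack{k\in A\\p\nmid f(k)}}\psi(ptf(k))+\sum_{\substack{k\in A\\p\mid f(k)}}\psi(tf(k))\ll\frac{t^{-1/d}}p+\psi(ct).
$$
Using $|U|=2\max(U,0)-U$ and our assumption, we obtain
$$
\limsup_{t\to0}\frac{t^{1/d}}p\sum_{a\bmod p}|U(z_a)|\ll\frac1p .
$$
Apply this, with $mt$ in place of $t$, to the terms of \eqref{E:Moebius} with $p\nmid m$, and apply \eqref{E:Utrivial} to the other terms. By \eqref{E:Utrivial}, the normalized $m$-th term is $O(m^{-1-1/d})$ uniformly in $t$, so the upper limit may be taken termwise. It follows that
$$
\limsup_{t\to0}\frac{t^{1/d}}p\sum_{a\bmod p}|S(z_a)|\ll\frac1p .
$$
However, Lemma \ref{L:valueset} gives $\sum_{a\ne0}g(a)S(z_a)\ge c\sum_{k\in A}e^{-tf(k)}$. If $\delta$ is the upper density of $A$, then the last sum is $\gg\delta t^{-1/d}$ along a sequence $t\to0$. So the same upper limit is $\gg\delta p^{-1/2}$. For $p$ large in terms of $\delta$ this is a contradiction, and \eqref{E:Ularge} is proved.

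Thus for some $\varepsilon>0$ we have $\sum_m|\Delta_A(m)|e^{-mt}\ge\exp(\varepsilon t^{-1/d})$ along a sequence $t\to0$. Since $0<\sum_m\Delta_A(m)e^{-mt}\le1$, both choices of sign satisfy
$$
\sum_m\max(\pm\Delta_A(m),0)\,e^{-mt}\ge\tfrac12\left(\exp(\varepsilon t^{-1/d})-1\right)
$$
along this sequence. If $\pm\Delta_A(m)\le\exp(c_Am^{1/(d+1)})$ held for all large $m$, the left-hand side would be $O_A\big(t^{-1}\exp(c_A(2c_A/t)^{1/d})\big)$. This is impossible when $c_A$ is small enough.
\end{proof}

\subsection{Examples}

\begin{example}
Let $f(x)=x^2$. The nonzero squares modulo $5$ are $\pm1$. So at $z=e(2/5)$, every factor with $5\nmid k$ has modulus $2\sin(2\pi/5)=1.902\ldots$. This is the simplest instance of the bias that drives the lower bound. By Theorem \ref{T:main}, the smallest value of $\log M$ for $n$ distinct squares up to $n^4$ is $n(\log n)^{-2+o(1)}$. The same is true for $n$ distinct tetrahedral numbers of index at most $n^2$.
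\end{example}

\begin{example}
Let $f(x)=x^2+1$. No value is divisible by $3$, so \eqref{E:Borwein} gives $M_f(A)\ge3^{|A|/2}$ for every $A$. The values have both parities, so Theorem \ref{T:rate} shows that $M_f([n])^{1/n}$ converges to a number in $[\sqrt3,2)$.
\end{example}

\section{Proof of Theorem \ref{T:main}}

The lower bound rests on an inequality that uses one prime at a time.

\begin{lemma}\label{L:oneprime}
For every good prime $p$ and every $A\subset[N]$, we have
$$
\log M_f(A)\ge\frac{c|A|}{\sqrt p\,(\log p)^2}-C\sum_{\substack{k\in A\\p\mid f(k)}}\log\frac{pN}k .
$$
\end{lemma}

For the upper bound, let $W$ be a large integer. We need a random progression with the following feature: a complete sum modulo $q$ can be large on average only if $q$ has a good chance of dividing all values of $f$ on the progression.

\begin{lemma}\label{L:progression}
Let $f$ be intersective. There are a random positive integer $D$, an integer $r_D$ determined by $D$, and functions $\sigma,\Pi:\N\to[0,1]$ with the following properties. Here, for rational $\alpha$, we let $S_D(\alpha)$ be the mean value of the periodic function $y\mapsto e(\alpha f(r_D+Dy))$ on $\Z$.\\
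\textup{(1)} We have $\PP(D>e^W)\ll W^{-10}$.\\
\textup{(2)} If $\gcd(a,q)=1$, then $\E|S_D(a/q)|\le\sigma(q)$.\\
\textup{(3)} With probability at least $\Pi(q)$, we have $q\mid f(r_D+Dy)$ for all $y\in\Z$.\\
\textup{(4)} For all $q$, we have $\sum_{h\mid q}\sigma(q/h)/h\ll\Pi(q)^{2/3}+W^{-2}$.
\end{lemma}

We also need a Lipschitz majorant of $\ell$ that retains part of its singularity. Put $\rho:=\exp(-W^{-3})$ and
$$
H(x):=\min\left(W,\log^+\frac1{W^4\|x\|}\right),\qquad F(x):=\log|1-\rho e(x)|+W^{-3}-H(x).
$$
The identity $|1-\rho e(x)|^2=(1-\rho)^2+\rho|1-e(x)|^2$ gives two upper bounds for $\ell(x)-\log|1-\rho e(x)|$. One is $W^{-3}/2$, and the other is $\log(2\pi\|x\|/(1-\rho))\le\log(W^4\|x\|)$. Hence $\ell\le F$. It is also clear that $|F|\ll W$ and that $F$ has Lipschitz constant $O(W^4e^W)$. Lemma \ref{L:progression} will be used to prove the next statement.

\begin{lemma}\label{L:weights}
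Let $f$ be intersective and let $N\ge e^{10dW}$. There is a probability distribution $w$ on $[N]$ with $w(k)\le2e^{2W}/N$ for all $k$, such that
$$
\sum_{k\le N}w(k)F(\theta f(k))\le C\,\frac{(\log W)^3}{W^2}\qquad\text{for all }\theta\in\R .
$$
\end{lemma}

We take Lemmas \ref{L:oneprime}--\ref{L:weights} for granted in the rest of this section.

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{Part (1).} Let $A\subset[N]$ have $n$ elements and let $P$ be large. Write $\omega(k)$ for the number of primes in $(P,2P]$ that divide $f(k)$. Averaging Lemma \ref{L:oneprime} over the good primes in this interval gives
\begin{equation}\label{E:averaged}
\log M_f(A)\ge\frac{cn}{\sqrt P(\log P)^2}-\frac{C\log P}P\sum_{k\in A}\omega(k)\log\frac{2PN}k .
\end{equation}

We claim that for every $j\ge1$,
\begin{equation}\label{E:omega}
\#\{k\le N:\omega(k)\ge(2d+1)j\}\le\frac{2N}{j!}.
\end{equation}
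If this set contains some $k$, then $P^{(2d+1)j}\le f(k)\le PN^d$, and so $(2P)^j\le P^{2j}\le N$. A product $q$ of $j$ distinct primes from $(P,2P]$ therefore divides $f(k)$ for at most $2d^jN/q$ values $k\le N$. Summing over $q$ and using $d\sum_{P<p\le2P}1/p\le1$ proves \eqref{E:omega}.

Let $J$ be the least positive integer with $J!\ge N/n$. Then $J\ll\Lambda/\log\Lambda$, and \eqref{E:omega} yields
$$
\sum_{k\in A}\omega(k)^2\ll n+\sum_{j\ge1}j\min\left(n,\frac{2N}{j!}\right)\ll nJ^2\ll\frac{n\Lambda^2}{(\log\Lambda)^2}.
$$
We also have
$$
\sum_{k\in A}\left(\log\frac{2PN}k\right)^2\le\sum_{k\le n}\left(\log\frac{2PN}k\right)^2\ll n(\Lambda+\log P)^2 .
$$
Now take $P:=B\Lambda^4(\log\Lambda)^4$ with $B$ large, so that $\log P\ll\log B\log\Lambda$. By \eqref{E:averaged} and the Cauchy--Schwarz inequality,
$$
\log M_f(A)\ge\frac n{\Lambda^2(\log\Lambda)^4}\left(\frac c{\sqrt B(\log B)^2}-\frac{C(\log B)^2}B\right),
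$$
where $c$ and $C$ do not depend on $B$. The bracket is positive for a sufficiently large constant $B$.

\emph{Part (2).} Since $m_f(n,N)\le\log2$, we may assume that $\Lambda$ is large. Put $W:=\lfloor\log(N/n)/(10d)\rfloor$, so that $W\asymp\Lambda$ and $N\ge N/n\ge e^{10dW}$. Take $w$ from Lemma \ref{L:weights}, and note that $nw(k)\le1$. Form a random set $A'\subset[N]$ by including each $k$ independently with probability $(1-W^{-2})nw(k)$. Let
$$
Z(\theta):=\sum_{k\in A'}F(\theta f(k)).
$$
Then $\E Z(\theta)\le Cn(\log W)^3/W^2$. Moreover, $Z(\theta)$ is a sum of independent terms of size $O(W)$, and its variance is $O(nW^2)$. Bernstein's inequality and the bound $W\le\log N$ give
$$
\PP\left(Z(\theta)-\E Z(\theta)>nW^{-2}\right)\le\exp\left(-cnW^{-6}\right)\le\exp\left(-c(\log N)^2\right).
$$
By Chebyshev's inequality, we have $n-2nW^{-2}\le|A'|\le n$ with probability at least $1-W^4/n$. Hence there is an outcome for which $|A'|$ lies in this range and $Z(\theta)\le Cn(\log W)^3/W^2$ at all $N^{d+2}$ multiples of $N^{-d-2}$ in $[0,1)$.

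The function $Z$ has Lipschitz constant $O(nW^4e^WN^d)=O(nN^{d+1})$. So the bound extends to all $\theta$, with an error $O(n/N)=O(nW^{-2})$. Since $\ell\le F$, we obtain $\log M_f(A')\ll n(\log W)^3/W^2$. Finally, add at most $2nW^{-2}$ elements of $[N]$ to reach size $n$. Each of them increases $\log M_f$ by at most $\log2$.

\emph{Part (3).} This is the prime power version of \eqref{E:Borwein}. By the Chinese remainder theorem, some prime power $p^j$ divides no value of $f$. Let $z$ be uniformly distributed on the primitive $p^j$-th roots of unity. For each $k$, the power $z^{f(k)}$ is uniformly distributed on the primitive $p^i$-th roots of unity for some $1\le i\le j$. By \eqref{E:ell}, the mean of $\log|1-z^{f(k)}|$ is at least $p^{-j}\log p$. Summing over $k\in A$ completes the proof.
\end{proof}

\section{Proof of Lemmas \ref{L:oneprime}, \ref{L:progression}, and \ref{L:weights}}

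\subsection{Proof of Lemma \ref{L:oneprime}}
Take $g$ and $\lambda$ from Lemmas \ref{L:valueset} and \ref{L:inverse}, and define
$$
h(a):=-\sum_{m\in\F_p^\times}\lambda(m)\,g(am^{-1})\qquad(a\in\F_p^\times).
$$
Then $\sum_ah(a)=0$ and $|h(a)|\le h_0:=Cp^{-1/2}(\log p)^2$. If $p\nmid f(k)$, then \eqref{E:inverse} gives
$$
\sum_ah(a)\,\ell\left(\frac{af(k)}p\right)=\sum_ag(a)\left(\cos\left(\frac{2\pi af(k)}p\right)+\frac1{p-1}\right)\ge c-O\left(p^{-1/2}\right).
$$
The numbers $w_a:=\frac1{p-1}(1+h(a)/h_0)$ are nonnegative and sum to $1$. By \eqref{E:ell}, for $p\nmid f(k)$ we have
\begin{equation}\label{E:gain}
\sum_aw_a\,\ell\left(\frac{af(k)}p\right)\ge\frac{\log p}{p-1}+\frac c{(p-1)h_0}\gg\frac1{\sqrt p\,(\log p)^2}.
\end{equation}

Now put $Y:=\max_{k\le N}f(k)$ and $\theta_a:=a/p+1/(p^3Y)$. Suppose first that $p\nmid f(k)$. Since $\ell'(x)\ll1/\|x\|$, we have $\ell(\theta_af(k))=\ell(af(k)/p)+O(p^{-2})$. This error is negligible in \eqref{E:gain}. Suppose next that $p\mid f(k)$. Using $f(k)/Y\gg(k/N)^d$, we get
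$$
\ell(\theta_af(k))=\ell\left(\frac{f(k)}{p^3Y}\right)\ge\log\frac{f(k)}{p^3Y}\ge-C\log\frac{pN}k .
$$
The lemma follows from $\log M_f(A)\ge\sum_aw_a\sum_{k\in A}\ell(\theta_af(k))$. \qed

\subsection{Proof of Lemma \ref{L:progression}}
Since $f$ is intersective, it has a root $z_p\in\Z_p$ for every $p$. We begin with a single prime. For $i\ge0$, let $c_i$ be the least $p$-adic valuation of a coefficient of the polynomial $f(z_p+p^iy)$. This polynomial has no constant term, so $c_{i+1}\ge c_i+1$. For $j\ge0$ let $\iota(j)=\iota_p(j)$ be the least $i\ge0$ with $c_i\ge j$. Then
\begin{equation}\label{E:iota}
\iota(j-h)\ge\iota(j)-h\qquad(0\le h\le j).
\end{equation}
If $p\nmid b$, then $c_0=0$, and so $\iota(j)\ge1$ for $j\ge1$.

For $p\nmid a$, let $E_i(a/p^j)$ be the mean of $e(af(z_p+p^iy)/p^j)$ over $y\bmod p^j$. If $i\ge\iota(j)$, then $p^j$ divides $f(z_p+p^iy)$ for all $y$. If $i<\iota(j)$, then $j-c_i\ge\iota(j)-i$, and Lemma \ref{L:complete} (1) gives
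\begin{equation}\label{E:local}
E_i(a/p^j)\ll p^{-(\iota(j)-i)/d}.
\end{equation}

Put $\gamma(0):=0$ and $\gamma(i):=\max(\frac34,\frac i{2d})$ for $i\ge1$. Let $K\ge1$ be a constant and let $Q$ be large; both are chosen below. Take independent random nonnegative integers $I_p$ with
$$
\PP(I_p\ge i)=\min\left(1,Kp^{-\gamma(i)}\right)\quad(p\le Q),\qquad\qquad I_p=0\quad(p>Q).
$$
Let $D:=\prod_pp^{I_p}$, and choose $r_D$ with $r_D\equiv z_p\pmod{p^{I_p}}$ for all $p$. Define multiplicative functions by
$$
\sigma(p^j):=\max_{p\nmid a}\E\left|E_{I_p}(a/p^j)\right|,\qquad\Pi(p^j):=\PP\left(I_p\ge\iota_p(j)\right).
$$
Properties (2) and (3) follow from the Chinese remainder theorem and independence.

We turn to (4). Its left-hand side is a multiplicative function $T(q)$ with $T(p^j)=\sum_{h=0}^jp^{-h}\sigma(p^{j-h})$. Let $p\le Q$ and write $\iota=\iota(j)$. We claim that
\begin{equation}\label{E:sigma}
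\sigma(p^j)\ll p^{-2\gamma(\iota)/3}+Kp^{-\gamma(\iota)},
\end{equation}
with an implied constant independent of $K$ and $Q$. This is trivial if $\iota=0$. For $\iota\ge1$ we split according to the value of $I_p$.
\begin{itemize}
\item By Lemma \ref{L:complete} (2) and \eqref{E:local}, the event $I_p=0$ contributes $\ll\min(p^{-1/2},p^{-\iota/d})\le p^{-2\gamma(\iota)/3}$.
\item For $1\le i<\iota$ we have $\gamma(\iota)\le\gamma(i)+(\iota-i)/(2d)$. By \eqref{E:local}, the event $I_p=i$ contributes $\ll Kp^{-\gamma(\iota)}p^{-(\iota-i)/(2d)}$. These bounds sum to $O(Kp^{-\gamma(\iota)})$.
\item The event $I_p\ge\iota$ contributes at most $Kp^{-\gamma(\iota)}$.
\end{itemize}
This proves \eqref{E:sigma}. The increments of $\gamma$ lie in $[0,\frac34]$, so \eqref{E:iota} gives $\gamma(\iota(j-h))\ge\gamma(\iota)-\frac34h$. Summing \eqref{E:sigma} against $p^{-h}$, we find a constant $C_2\ge1$, independent of $K$ and $Q$, such that
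$$
T(p^j)\le C_2\,p^{-2\gamma(\iota)/3}\left(1+Kp^{-\gamma(\iota)/3}\right)\qquad(p\le Q).
$$

Now fix $K:=(2C_2)^{3/2}$ and $p_0:=\max(K^4,b)$, and let $j\ge1$. If $p_0<p\le Q$, then $\gamma(\iota)\ge\frac34$, and therefore
$$
T(p^j)\le2C_2\,p^{-2\gamma(\iota)/3}=\Pi(p^j)^{2/3}.
$$
For the finitely many primes $p\le p_0$ we have $T(p^j)\ll\Pi(p^j)^{2/3}$, because $\Pi(p^j)\ge p^{-\gamma(\iota)}$. For $p>Q$, Lemma \ref{L:complete} (2) gives $T(p^j)\le CQ^{-1/2}\le1$. Multiplying these bounds, we obtain
\begin{equation}\label{E:T}
T(q)\ll\Pi(q)^{2/3}+Q^{-1/2}.
\end{equation}

It remains to control $D$. Let $\varepsilon:=1/\log Q$, which we may assume is at most $1/(4d)$. For $p\le Q$, treating $i\le3d$ and $i>3d$ separately gives
$$
\E\,p^{\varepsilon I_p}\le1+K\sum_{i\ge1}p^{\varepsilon i-\gamma(i)}\le1+Cp^{-3/4}.
$$
Since $\sum_{p\le Q}p^{-3/4}\ll Q^{1/4}/\log Q$, there is a constant $C_3$ with $\E D^\varepsilon\le\exp(C_3\varepsilon Q^{1/4})$. We choose $Q:=(W/(2C_3))^4$. Markov's inequality then gives $\PP(D>e^W)\le\exp(-W/(2\log Q))$, which proves (1). With this choice of $Q$, \eqref{E:T} becomes (4). \qed

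\subsection{Proof of Lemma \ref{L:weights}}
Take $D$ from Lemma \ref{L:progression}. Independently, choose $u\in[W]$ with probability $2u/(W(W+1))$, and put $X_u:=Ne^{u-W}$. If $D\le e^W$, choose $k$ uniformly from
$$
\{1\le k\le X_u:k\equiv r_D\bmod D\}.
$$
This set has at least $X_u/(2D)\ge Ne^{-2W}/2$ elements. If $D>e^W$, choose $k$ uniformly from $[N]$. Let $w$ be the distribution of $k$. It satisfies the required pointwise bound.

Fix $\theta$. Let $\phi(\alpha):=\E\,e(\alpha f(k))$, and let $\phi_{D,u}(\alpha)$ be the same expectation conditioned on $D$ and $u$. Expanding $\log|1-\rho e(x)|$ in its Fourier series gives
\begin{equation}\label{E:expand}
\E F(\theta f(k))\le\sum_{m\le W^4}\frac{|\phi(m\theta)|}m-\E H(\theta f(k))+O\left(W^{-3}\right).
\end{equation}
We consider triples $(m,D,u)$ with $m\le W^4$ and $D\le e^W$, and we call such a triple \emph{major} if $|\phi_{D,u}(m\theta)|\ge W^{-3}$. If no triple is major, then the lemma follows from \eqref{E:expand}, Lemma \ref{L:progression} (1) and $H\ge0$. So assume that a major triple exists.

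\smallskip
\emph{Step 1: all major triples belong to the same fraction.} For a major triple, apply Lemma \ref{L:Weyl} to the polynomial $m\theta f(r_D+Dy)$, whose leading coefficient is $m\theta bD^d$. We obtain a reduced fraction $a/q$ with
\begin{equation}\label{E:major}
q\le e^{(d+1)W},\qquad\left|\theta-\frac aq\right|\le\frac{W^{C_4}}{X_u^d},
\end{equation}
where $C_4:=3C_1+1$. Two distinct fractions with such denominators differ by at least $e^{-2(d+1)W}$, whereas $X_u\ge e^{(10d-1)W}$. Hence $a/q$ is the same for all major triples. Write $\theta=a/q+\beta$, and define $v\in(-\infty,\infty]$ and $V$ by
$$
e^{-v}:=|\beta|^{1/d}Ne^{-W},\qquad V:=\min(\max(v,1),W).
$$
Note that $|\beta|X_u^d=e^{d(u-v)}$.

\smallskip
\emph{Step 2: the exponential sums.} Let $(m,D,u)$ be major. By \eqref{E:major}, replacing $e(m\beta f(k))$ with $e(m\beta bk^d)$ causes an error $O(W^{C_4+4}/X_u)$, and the latter function has total variation $O(W^{C_4+4})$ on $[0,X_u]$. Splitting the range of $k$ into classes modulo $qD$, we find
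$$
\phi_{D,u}(m\theta)=S_D\left(\frac{ma}q\right)\int_0^1e\left(m\beta bX_u^dx^d\right)dx+O\left(\frac{W^{C_4+4}qD}{X_u}\right).
$$
The error term is $O(W^{-3})$, and $\int_0^1e(\xi x^d)\,dx\ll\min(1,|\xi|^{-1/d})$. Therefore
$$
|\phi_{D,u}(m\theta)|\ll\left|S_D\left(\frac{ma}q\right)\right|\min\left(1,e^{v-u}\right)+W^{-3}.
$$
This bound holds trivially for the triples that are not major. Now $D$ and $u$ are independent, and $\E\min(1,e^{v-u})\ll V^2/W^2$. So Lemma \ref{L:progression} (1) and (2) give
$$
|\phi(m\theta)|\ll\sigma\left(\frac q{\gcd(q,m)}\right)\frac{V^2}{W^2}+W^{-3}.
$$
We group the integers $m$ according to $\gcd(q,m)$ and apply Lemma \ref{L:progression} (4). Since $V\le W$, the result is
\begin{equation}\label{E:loss}
\sum_{m\le W^4}\frac{|\phi(m\theta)|}m\ll\frac{\log W}{W^2}\left(\Pi(q)^{2/3}V^2+1\right).
\end{equation}
If $V\le20\log W$, this already proves the lemma.

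\smallskip
\emph{Step 3: the nearly vanishing factors.} Suppose that $V>20\log W$, so that $v\ge V$. Consider the event that $D\le e^W$, that $q$ divides $f$ on all of $r_D+D\Z$, and that $u\le V/2$. By Lemma \ref{L:progression} (1) and (3), its probability is at least $c\,\Pi(q)V^2/W^2-O(W^{-10})$. On this event,
$$
\|\theta f(k)\|\le|\beta|f(k)\ll e^{d(u-v)}\le e^{-V},
$$
and so $H(\theta f(k))\ge\min(W,V-4\log W-O(1))\ge V/2$. It follows that
\begin{equation}\label{E:penalty}
\E H(\theta f(k))\ge\frac{c\,\Pi(q)V^3}{W^2}-O\left(W^{-9}\right).
\end{equation}
Put $y:=\Pi(q)^{1/3}V$. Inserting \eqref{E:loss} and \eqref{E:penalty} into \eqref{E:expand}, we arrive at
$$
W^2\,\E F(\theta f(k))\le C(y^2+1)\log W-cy^3 .
$$
The maximum of the right-hand side over $y\ge0$ is $O((\log W)^3)$. This proves the lemma, and with it Theorem \ref{T:main}. \qed

\end{document}
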